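# Structure trees for networks with arbitrary real capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunwoody proved that a network with positive integer capacities has canonical trees recording which vertices and ends can be separated by cuts of a given capacity. We prove this for arbitrary positive real capacities, on graphs of any cardinality, with no loss in the capacity bound. In this setting a cut of finite capacity may have infinitely many edges, and minimum cuts between ends need not exist. We also extend the resulting nested family so that it optimally separates vertices of infinite connectivity.

## 1. Introduction

A *network* is a connected simple graph $X=(V,E)$ with a function $c:E\to(0,\infty)$. For $F\subseteq E$ put $c[F]=\sum_{e\in F}c(e)$. For $A\subseteq V$ let $A^*=V\setminus A$, let $\delta A$ be the set of edges between $A$ and $A^*$, and put $c(A)=c[\delta A]$.

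We call $A$ a *cut* if $c(A)<\infty$. The cuts, including the trivial cuts $\emptyset$ and $V$, form a Boolean algebra $\mathcal B$. A *bond* is a nontrivial cut with both sides connected. The *corners* of $A,B$ are $A\cap B$, $A\cap B^*$, $A^*\cap B$ and $A^*\cap B^*$. The sets $A,B$ are *nested* if some corner is empty, and otherwise they *cross*.

A *point* is an ultrafilter on $\mathcal B$. We write $p\in A$ if the ultrafilter $p$ contains $A$. Every vertex defines a point. So does every ray whose capacities are bounded away from zero, since it has a tail on one side of each cut. For integer capacities, therefore, every vertex and every end defines a point. Put
$$\lambda(p,q)=\inf\{c(A): A\in\mathcal B\text{ separates }p\text{ and }q\},\qquad \inf\emptyset=\infty .$$
Distinct points with $\lambda(p,q)>0$ form a *positive pair*. The pair is *attained* if it has a *minimum cut*, that is, a separating cut of capacity $\lambda(p,q)$. A cut is *thin* if it is a minimum cut for some positive pair.

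Let $\widehat V$ be the set of points $p$ with $\lambda(p,v)>0$ for some vertex $v$. It contains the points defined by the vertices and rays above. Any two distinct members of $\widehat V$ form a positive pair, because $X$ is connected and $\lambda(p,q)\ge\min\{\lambda(p,x),\lambda(x,q)\}$ for all $x$.

### Previous results

* For finite networks, Gomory and Hu [8] found a tree displaying a minimum cut between any two vertices.
* For **integer** capacities on any connected graph, Dunwoody [6, Theorem 3.1] constructed canonical trees $T_n$ that distinguish exactly those vertices and ends which a cut of capacity at most $n$ separates. This builds on Dicks and Dunwoody [4, II.2.20]. Elbracht, Kurkofka and Teegen [7] gave a combinatorial proof for unit capacities, in terms of a canonical nested set of bonds. Recent developments such as [12, 13] also concern cuts with finitely many edges.
* For **real** capacities, Joó [9] treated countable networks in which $\lambda(u,v)<\infty$ for all distinct vertices. He found a laminar family containing a minimum cut for every pair of vertices, and a Gomory–Hu tree when $c[E]<\infty$. His results also hold for certain abstract submodular functions. They are not canonical and do not treat ends.

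### New results

*Canonical* means, as in [7], that the assignment commutes with all isomorphisms of networks. In particular, a canonical object is invariant under automorphisms. Our construction uses the axiom of choice.

**Theorem A.** *Every network has a canonical nested set $\mathcal E$ of bonds, closed under complementation, such that:*

**(a)** *for every edge $e$ and every real $r$, only finitely many $B\in\mathcal E$ satisfy $e\in\delta B$ and $c(B)\le r$;*

**(b)** *if a cut $A$ separates a positive pair, then so does some $B\in\mathcal E$ with $c(B)\le c(A)$.*

Write $\mathcal E_r=\{B\in\mathcal E:c(B)\le r\}$.

**Corollary B.** *Let $X$ be any network and $r>0$ any real number.*

1. *There is a canonical tree $T_r$ with oriented edge set $\mathcal E_r$, and a canonical map $\nu_r$ from $\widehat V$ to the vertices and ends of $T_r$ that sends vertices to vertices, with the following property. For every $s\le r$, two points $p,q\in\widehat V$ are separated by a cut of capacity at most $s$ if and only if an edge of $T_r$ of capacity at most $s$ separates $\nu_rp$ from $\nu_rq$.*
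2. *For every $\varepsilon>0$, each cut of capacity at most $r$ lies in the Boolean algebra generated by $\mathcal E_r$ and the cuts of capacity less than $\varepsilon$.*

For integer capacities, part 1 gives Dunwoody's theorem, and part 2 with $\varepsilon=1$ gives the Dicks–Dunwoody generation theorem. Compared with Joó's laminar family for graphs, Theorem A removes both hypotheses and adds canonicity, ends and the trees $T_r$.

A short separate argument handles vertices that no set of finite capacity separates.

**Theorem C.** *The set $\mathcal E$ extends to a canonical nested family $\mathcal E^+$ of subsets of $V$ with the following property. For all distinct vertices $u,v$ with $\lambda(u,v)=\infty$, some $K\in\mathcal E^+$ separates $u,v$ and minimises the cardinal $|\delta K|$ among all sets separating them.*

### Why new arguments are needed

The proofs in [4, 6, 7] use induction on capacity. They also use the fact that an edge lies in only finitely many bonds of a given capacity (see [14]), and they select only thin cuts. For real capacities the values need not be well-ordered, and the other two features fail as well.

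**Example 1.** Take an edge $st$ and vertices $v_1,v_2,\dots$ with $c(sv_i)=c(v_it)=2^{-i}$. All $2^{\aleph_0}$ sets separating $s$ from $t$ are minimum cuts, and all use the edge $st$.

**Example 2.** In the cylinder $C_6\times\mathbb Z$, give the edges of the 6-cycles capacity $1$. Give the edges between layers $n$ and $n+1$ capacity $a_n\in(1,2)$, where $\inf a_n=1$. The points are the vertices and the two ends. Every singleton has capacity less than $6$. The cuts separating the ends have capacity greater than $6$, with infimum $6$. Hence no thin cut separates the ends, and $\mathcal E$ must contain cuts that are minimum for no pair.

Neither restriction in Theorem A can be removed. The example in [9, §3] forces infinitely many members of $\mathcal E$ through one edge, so (a) needs the bound $r$. In the infinite star with capacities $2^{-i}$, every set is a cut, so there are $2^{2^{\aleph_0}}$ points. A family satisfying (a) is then countable and cannot separate them all. So (b) needs positivity.

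## 2. Preliminaries and a reduction

Write $A+B$ for the symmetric difference, so that $\delta(A+B)=\delta A+\delta B$. We often use *parity*: $A+B$ separates two points if and only if exactly one of $A,B$ does. For disjoint $A,B$, let $c(A,B)$ be the total capacity of the edges between them. A set is *constant* on $D$ if it contains $D$ or misses $D$.

The notation $A_i\to A$ always means pointwise convergence. The terms *Cauchy* and *totally bounded* refer to the pseudometric $c(A+B)$.

**Lemma 1.**

1. *If $A_i\to A$ and $c(A_i)$ is bounded, then $c(A)\le\liminf c(A_i)$ and*
$$c(A_i+A)=c(A_i)-c(A)+o(1).\tag{1}$$
*The same holds if capacities are summed only over a fixed subset of $E$.*
2. *If a cut $A$ separates a positive pair, so does a bond $B$ with $\delta B\subseteq\delta A$. In particular, thin cuts are bonds.*
3. *If $A,B$ cross and $D$ is nested with both, then $D$ is nested with all their corners.*

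*Proof.* (1) The inequality is Fatou's lemma. The identity, an instance of the Brezis–Lieb lemma [3], follows by dominated convergence from
$$c(A_i+A)=c(A_i)+c(A)-2c[\delta A_i\cap\delta A].$$

(2) For each component $K$ of $X[A]$, take the components of $X-K$. These are bonds $B_1,B_2,\dots$ whose coboundaries partition the countable set $\delta A$. For some $n$, the cut $A+B_1+\dots+B_n$ has capacity too small to separate the pair. By parity some $B_j$ separates it.

(3) A side of $D$ lies in a side of $A$, and a side of $D$ lies in a side of $B$. These are the same side of $D$, since otherwise a side of $A$ and a side of $B$ would cover $V$. So a side of $D$ lies in one corner. ∎

### Reduction to blocks

Identify vertices that no cut separates, delete loops, and merge parallel edges by adding their capacities. These sums are finite. The quotient network $\bar X$ has the same cuts with the same capacities. It also has the same bonds, since bonds are the cuts with minimal nonempty coboundary.

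Let $Y$ be a block of $\bar X$, that is, a bridge or a maximal 2-connected subgraph. Taking preimages under the nearest-vertex retraction $\bar X\to Y$ embeds the cut algebra of $Y$ in $\mathcal B$ and preserves capacities. The bonds of $\bar X$ are exactly the preimages of bonds of blocks. Preimages from different blocks are nested.

Suppose each block has a nested set of bonds satisfying (a) and (b). The union of their preimages is nested and satisfies (a). For (b), use Lemma 1(2) to replace $A$ by a bond. This bond comes from a block $Y$, and the two points restrict to a positive pair of $Y$, to which (b) applies.

Define the *height* $h(Z)$ of a cycle $Z$ as the least integer $n$ such that $Z$ has at most $n$ edges, all of capacity at least $1/n$. The next lemma is a weighted form of Bowditch's fineness property [2].

**Lemma 2.** *In $\bar X$, the number $N_n(e)$ of cycles of height $n$ through an edge $e$ is finite. Hence every block $Y$ is countable, and:*

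**(P)** *the stabiliser of an edge in $\operatorname{Aut}(Y,c)$ has finite orbits on the vertices and edges of $Y$.*

*Proof.* Fix $\varepsilon>0$. We show by induction on $\ell$ that any vertices $u,v$ are joined by only finitely many paths of length at most $\ell$ with all capacities at least $\varepsilon$. This is clear if $u=v$ or $\ell=0$. Otherwise choose a cut separating $u,v$. Its coboundary has finitely many edges of capacity at least $\varepsilon$. Each path uses one of these, and deleting it leaves two shorter paths with prescribed endpoints. This completes the induction, and shows that $N_n(e)<\infty$.

The other assertions follow because, in a 2-connected graph, any edge and any vertex lie on a common cycle. ∎

It now suffices to find an automorphism-invariant solution for each block. Indeed, the isomorphism types of countable networks form a set. Choose a representative and an invariant solution for each type that occurs as a block, and transport the solution along isomorphisms. Invariance makes the result independent of the isomorphism used, so the assignment is canonical. Bridges are trivial to handle.

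**Standing assumptions for Sections 3–6.** The network $X$ is countable and 2-connected, any two vertices are separated by a cut, and $G=\operatorname{Aut}(X,c)$. In particular, every sequence of subsets of $V$ has a pointwise convergent subsequence.

The *orbit* of a cut $B$ means $GB\cup GB^*$. A set of cuts is *invariant* if it is a union of orbits.

## 3. Compactness and selection

A *window* is a union $W$ of finitely many $G$-orbits of edges. Capacities in $W$ are bounded below, so $|\delta A\cap W|$ is bounded in terms of $c(A)$. Put
$$t_W(A)=c[\delta A\setminus W].$$
Fix windows $\emptyset=W_0\subseteq W_1\subseteq\cdots$ with union $E$.

**Lemma 3.** *If the orbit of a cut $B$ is nested, then each edge lies in the coboundary of only finitely many of its members.*

*Proof.* Fix an edge $uv$, and consider those $g\in G$ with $u\in gB$ and $v\notin gB$. There are finitely many possibilities for $(g^{-1}u,g^{-1}v)$, since it is an oriented edge of $\delta B$ of capacity $c(uv)$.

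If $g,h$ give the same oriented edge, then $k=hg^{-1}$ fixes $u$ and $v$. The nested sets $gB$ and $hB=kgB$ both contain $u$ and miss $v$, so one contains the other. By (P), $k$ has finite orbits on $V$, so they are equal. The same argument applies to $B^*$. ∎

The next two lemmas follow the concentration-compactness idea of Lions [11].

**Lemma 4.** *Let $A_i$ be cuts of bounded capacity separating a positive pair $p,q$, and let $W$ be a window with $\limsup t_W(A_i)<\lambda(p,q)$. Then, along a subsequence, some translates $g_iA_i$ converge pointwise to a cut separating $p,q$.*

*Proof.* We use induction on an upper bound $N$ for $|\delta A_i\cap W|$. For large $i$ this set is nonempty, so the case $N=0$ is vacuous. Pass to a subsequence and choose $g_i$ so that all $\delta(g_iA_i)$ contain one fixed edge of $W$, and so that $g_iA_i\to L$. If some $gL$ separates $p,q$, use the translates $gg_iA_i$.

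Otherwise $A_i'=A_i+g_i^{-1}L$ separates $p,q$. The finite nonempty set $\delta L\cap W$ is eventually contained in $\delta(g_iA_i)$, so eventually $|\delta A_i'\cap W|\le N-1$. By (1), $c(A_i')$ is bounded and $\limsup t_W(A_i')<\lambda(p,q)$. By induction, along a subsequence $h_iA_i'\to L'$, where $L'$ separates $p,q$. Fix $e'\in\delta L'$ and put $k_i=h_ig_i^{-1}$, so that
$$h_iA_i=h_iA_i'+k_iL.$$

We claim that each edge $f$ lies in only finitely many $\delta(k_iL)$. If not, then $k_i^{-1}f$ is constant along a subsequence, because $\delta L$ has finitely many edges of capacity $c(f)$. By (P), $k_i^{-1}e'$ takes finitely many values along that subsequence. But eventually $k_i^{-1}e'\in\delta(g_iA_i')$, whereas $g_iA_i'=g_iA_i+L\to\emptyset$. This contradiction proves the claim.

So along a subsequence $k_iL$ tends to $\emptyset$ or $V$, and $h_iA_i$ tends to $L'$ or its complement. ∎

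**Lemma 5.** *Let $p,q$ be an unattained positive pair and $W$ a window. Every cut $A$ separating $p,q$ with $c(A)$ sufficiently close to $\lambda(p,q)$ satisfies $\delta A\cap W=\emptyset$.*

*Proof.* Otherwise there are separating cuts $A_i$ with $c(A_i)\to\lambda(p,q)$ and translates $g_iA_i\to L$, with $L$ nontrivial. Since $c(L)\le\lambda(p,q)$ and the pair is unattained, no translate of $L$ separates $p,q$. So $A_i+g_i^{-1}L$ does. By (1), its capacity tends to $\lambda(p,q)-c(L)<\lambda(p,q)$, a contradiction. ∎

We break ties with a strictly submodular function, an idea going back to Bergman [1].

**Lemma 6.** *There is a $G$-invariant symmetric function $w>0$ on pairs of distinct vertices such that every cut $A$ satisfies*
$$\Phi(A):=\sum_{u\in A,\ v\in A^*}w(u,v)\le c(A).$$

*Proof.* Give each cycle $Z$ of height $n$ the weight
$$\omega(Z)=\frac{2^{-n}n^{-3}}{\max_{e\in E(Z)}N_n(e)}.$$
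Let $w(u,v)$ be the total weight of the cycles through $u$ and $v$. It is positive by 2-connectedness. A cycle contributes at most $h(Z)^2\omega(Z)$ to $\Phi(A)$, and contributes only if it meets $\delta A$. Hence
$$\Phi(A)\le\sum_{e\in\delta A}\sum_{Z\ni e}h(Z)^2\omega(Z)\le\sum_{e\in\delta A}\ \sum_{n\ge1/c(e)}\frac{2^{-n}}n\le c(A).\qquad∎$$

Call a set $\mathcal C$ of cuts *closed* if it contains $\emptyset$ and is closed under complements, corners of crossing members, and pointwise limits of finite capacity. Call it *admissible* if, in addition, it is invariant and contains every $A'$ with $\delta A'\subseteq\delta A$ for some $A\in\mathcal C$.

For an invariant set $\mathcal N$ of bonds and a window $U$, the set
$$\mathcal C(\mathcal N,U)=\{A\in\mathcal B: A\text{ is nested with all of }\mathcal N,\ \ \delta A\cap U=\emptyset\}$$
is admissible. Corners are covered by Lemma 1(3). Limits are covered because crossing is witnessed by four vertices. Finally, if $A$ is constant on a connected set and $\delta A'\subseteq\delta A$, then $A'$ is constant on it too.

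Given an admissible $\mathcal C$, a window $W$ and a real $\eta\ge0$, define
$$\beta(A)=\bigl(c(A)+\eta\,t_W(A),\ t_W(A),\ \Phi(A)\bigr)\in\mathbb R^3,$$
and order $\mathbb R^3$ lexicographically. A cut is *selected* for a positive pair if it minimises $\beta$ among the members of $\mathcal C$ separating that pair.

**Lemma 7.** *Fix $\mathcal C$, $W$ and $\eta$.*

1. *The selected cuts form an invariant nested set of bonds.*
2. *Suppose that $A\in\mathcal C$ separates a positive pair $p,q$ and, with $\lambda=\lambda(p,q)$,*
$$c(A)+\eta\,t_W(A)\le(1+\eta/2)\lambda,\qquad t_W(A)\le\lambda/2.\tag{2}$$
*Then some cut is selected for $p,q$, and its capacity is at most $(1+\eta/2)\lambda$.*

*Proof.* (1) Invariance is clear, and selected cuts are bonds by Lemma 1(2). For nestedness we use the usual corner argument (compare [5, 10]).

Suppose $A$ is selected for $p,q$, that $B$ is selected for $x,y$, and that they cross. Assume $\beta(A)\le\beta(B)$. Each coordinate of $\beta$ sums nonnegative weights over the separated pairs of vertices, and in the last coordinate all weights are positive. So any opposite corners $C,C'$ satisfy
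$$\beta(C)+\beta(C')<\beta(A)+\beta(B).\tag{3}$$
All four corners lie in $\mathcal C$.

If $A$ separates $x,y$, then $x,y$ lie in opposite corners. Both corners separate $x,y$, so both have $\beta\ge\beta(B)$, contradicting (3).

Otherwise one of $p,q$ lies on the side of $A$ not containing $x,y$. Its corner $C$ separates $p,q$, and the opposite corner $C'$ separates $x,y$. So $\beta(C)\ge\beta(A)$ and $\beta(C')\ge\beta(B)$, again contradicting (3).

(2) Let $\mathcal S$ consist of the members of $\mathcal C$ that separate $p,q$ and satisfy (2). Any separating $A'\in\mathcal C$ with $\beta(A')\le\beta(A)$ belongs to $\mathcal S$. For $\eta>0$, this follows from the first coordinate and $c(A')\ge\lambda$. For $\eta=0$, both first coordinates equal $\lambda$, and it follows from the second. So it suffices to minimise $\beta$ on $\mathcal S$.

By Lemma 4 and Fatou's lemma, every sequence in $\mathcal S$ has a subsequence $(A_i)$ for which some $L\in\mathcal S$ satisfies $\beta(L)\le\liminf\beta(A_i)$ in each coordinate. We can therefore minimise the three coordinates one after another. ∎

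## 4. Uncrossing with infinitely many cuts

The finite step below is the uncrossing of Gomory and Hu. The difficulty is that a pointwise limit of cuts separating two points need not separate them. We therefore need convergence in capacity.

**Lemma 8.** *Let $\mathcal C$ be closed, and let $\mathcal N\subseteq\mathcal C$ be nested and closed under complementation. Let $A\in\mathcal C$ separate a positive pair $p,q$. Suppose that in each complementary pair of members of $\mathcal N$ crossing $A$, one member $D$ is marked and is given a set $S_D\in\{D\cap A,\ D\setminus A\}$, so that:*

* **(U1)** *$S_D$ does not separate $p,q$;*
* **(U2)** *$c(D\setminus S_D)\ge c(D)$;*
* **(U3)** *every sequence of these sets $S_D$ has a Cauchy subsequence.*

*Then some $A'\in\mathcal C$ with $c(A')\le c(A)$ separates $p,q$ and is nested with all of $\mathcal N$.*

Put $a(D)=c(D\cap A,D\setminus A)$. Condition (U2) says exactly that $c(S_D,D^*)\le a(D)$, so it implies
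$$c(S_D)\le2a(D).\tag{4}$$
By dominated convergence on $\delta A$, we have $a(D_n)\to0$ whenever $D_n\to\emptyset$.

*Proof.* Restrict $\mathcal C$ to the cuts that are nested with every member of $\mathcal N$ not crossing $A$. The restricted class is closed and still contains $A$ and $\mathcal N$. We may therefore assume that every member of $\mathcal N$ crosses $A$.

*The finite step.* Let $\mathcal F\subseteq\mathcal N$ be finite and closed under complementation. It is the oriented edge set of a finite tree, each member being the set of vertices of $X$ on one side of its edge [4, II.1.5]. Direct each edge away from its marked side and take a sink. The far sides $D_1,\dots,D_m$ of the edges at the sink are marked and pairwise disjoint. Every member of $\mathcal F$ has a side contained in some $D_j$. Put
$$A_{\mathcal F}=A+S_{D_1}+\dots+S_{D_m}.$$
This cut is constant on each $D_j$, so it is nested with all of $\mathcal F$. It separates $p,q$ by (U1). By (U2),
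$$c(A_{\mathcal F})\le c(A)-\sum_ja(D_j)+\sum_jc(S_{D_j},D_j^*)\le c(A).$$

To see that $A_{\mathcal F}\in\mathcal C$, add the $S_{D_j}$ one at a time. Step $j$ replaces a cut $A''\in\mathcal C$ that is not constant on $D_j$ by $A''\setminus D_j$ or $A''\cup D_j$. If $A''$ crosses $D_j$, the result is a corner or the complement of a corner. Otherwise $A''$ is constant on $D_j^*$, and the result is one of $\emptyset,V,D_j,D_j^*$.

*The limit.* Given $\varepsilon>0$, choose a finite $F\subseteq\delta A$ with $c[\delta A\setminus F]<\varepsilon$. At most $|F|$ of the $D_j$ contain both endpoints of an edge of $F$. By (4), the sets $S_{D_j}$ for the other $j$ have total capacity at most $2\varepsilon$. So each $A_{\mathcal F}$ is within $2\varepsilon$ of a sum of $A$ and at most $|F|$ sets $S_D$. By (U3), the set of all $A_{\mathcal F}$ is totally bounded.

Choose $\mathcal F_1\subseteq\mathcal F_2\subseteq\cdots$ whose union is dense in $\mathcal N$ for the pointwise topology. Along a subsequence, $A_{\mathcal F_n}$ is Cauchy and converges pointwise to some $A'\in\mathcal C$ with $c(A')\le c(A)$. Fatou's lemma gives $c(A_{\mathcal F_n}+A')\to0$. Since $\lambda(p,q)>0$, parity shows that $A'$ separates $p,q$. Crossing is witnessed by four vertices, so $A'$ is nested with every member of $\bigcup\mathcal F_n$, and hence with all of $\mathcal N$. ∎

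## 5. Attained pairs

**Lemma 9.** *If thin cuts $D_n$ of bounded capacity converge pointwise to a nontrivial set $D$, then $c(D_n+D)\to0$.*

*Proof.* By (1), $c(D_n+D)<c(D_n)$ for large $n$. So a pair for which $D_n$ is minimum is not separated by $D_n+D$, and is therefore separated by $D$. Hence $c(D_n)\le c(D)$. Now apply (1) again. ∎

**Lemma 10.** *Let $\mathcal N$ be a nested set of thin cuts, closed under complementation. If a cut $A$ separates a positive pair $p,q$, then so does a cut $A'$ with $c(A')\le c(A)$ that is nested with all of $\mathcal N$.*

*Proof.* We may assume that no member of $\mathcal N$ of capacity at most $c(A)$ separates $p,q$. We apply Lemma 8 with $\mathcal C=\mathcal B$.

For each pair $\{D,D^*\}\subseteq\mathcal N$ crossing $A$, fix points $x_D\in D$ and $x_{D^*}\in D^*$ for which $D$ is a minimum cut. For each of the two sides $D$, let $S_D$ be whichever of $D\cap A$ and $D\setminus A$ does not contain $x_D$. Then $D\setminus S_D$ separates $x_D,x_{D^*}$. So (U2) and (4) hold for both sides. There are two types.

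* *Type I: $A$ does not separate $x_D,x_{D^*}$.* Then $S_D+S_{D^*}$ is $A$ or $A^*$.
* *Type II: $A$ separates them.* Then $c(D)\le c(A)$, so $D$ does not separate $p,q$. Here $S_D+S_{D^*}$ is $A+D$ or its complement.

In both cases exactly one of $S_D,S_{D^*}$ separates $p,q$. Mark the side whose set does not. This gives (U1).

For (U3), take marked sets $D_n$ and write $S_n=S_{D_n}$. Pass to a subsequence, and replace $A$ by $A^*$ if necessary. We may then assume that the $D_n$ have the same type, that $S_n=D_n\cap A$, and that $D_n\to D$ for some $D\subseteq V$. By (4), $c(S_n)\le2c(A)$, so the limit $S=D\cap A$ is a cut.

In Type I, both $x_{D_n}$ and $x_{D_n^*}$ lie outside $A$. So the cut $D_n'=(D_n\setminus A)\cup S$ separates them, and $c(D_n)\le c(D_n')$. Compare coboundaries on three classes of edges.

* Inside $A^*$, the sets $\delta D_n$ and $\delta D_n'$ agree, while $\delta S_n$ and $\delta S$ have no edges.
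* Inside $A$, the sets $\delta D_n$ and $\delta D_n'$ agree with $\delta S_n$ and $\delta S$ respectively.
* On $\delta A$, the contributions to $c(D_n)-c(D_n')$ and to $c(S_n)-c(S)$ tend to zero by dominated convergence.

Thus $c(S_n)-c(S)=c(D_n)-c(D_n')+o(1)\le o(1)$, and (1) gives $c(S_n+S)\to0$.

In Type II, if $D=\emptyset$ then $c(S_n)\to0$ by (4). If $D=V$ then $c(S_{D_n^*})\to0$ by (4), which is impossible because these sets separate $p,q$. Otherwise Lemma 9 applies. With dominated convergence on $\delta A$, it gives
$$c(S_n+S)=c\bigl((D_n+D)\cap A\bigr)\le c(D_n+D)+o(1)\to0.\qquad∎$$

**Proposition 11.** *There is an invariant nested set $\mathcal N_0$ of thin cuts that satisfies (a) and contains a minimum cut for every attained positive pair.*

*Proof.* By Zorn's lemma, take a maximal invariant nested set $\mathcal M$ of thin cuts. Let $p,q$ be attained. By Lemma 10, the class $\mathcal C(\mathcal M,\emptyset)$ contains a minimum cut $A$ for $p,q$. Choose a window with $t_W(A)\le\lambda(p,q)/2$. Lemma 7 with $\eta=0$ gives a minimum cut for $p,q$ in this class whose orbit is nested. By maximality it belongs to $\mathcal M$.

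It remains to obtain (a). Call thin cuts *equivalent* if they are minimum cuts for exactly the same positive pairs. We claim that the thin cuts of capacity at most $k$ whose coboundary contains a given edge $e$ meet only finitely many equivalence classes.

Otherwise Lemma 9 yields two inequivalent ones, $D$ and $D'$, with $c(D+D')<c(e)$. Any pair for which $D$ or $D'$ is minimum has $\lambda\ge c(e)$, so by parity it is separated by both. It follows that $c(D)=c(D')$ and that $D,D'$ are equivalent. This contradiction proves the claim.

Let $\mathcal M_k=\{D\in\mathcal M:c(D)\le k,\ \delta D\cap W_k\ne\emptyset\}$. By the claim, $\mathcal M_k$ meets only finitely many $G$-orbits of equivalence classes. For $k=1,2,\dots$, choose finitely many orbits in $\mathcal M_k$ so that every member of $\mathcal M_k$ is equivalent to a cut chosen so far. Never choose a cut equivalent to one chosen at an earlier step.

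Let $\mathcal N_0$ consist of all chosen cuts. It contains a minimum cut for every attained pair. No member of $\mathcal M_k$ is chosen after step $k$, so $\mathcal N_0\cap\mathcal M_k$ consists of finitely many orbits. Lemma 3 now gives (a). ∎

## 6. Unattained pairs and the proof of Theorem A

Call an admissible class *full* if it separates every unattained positive pair $p,q$ by cuts of capacity arbitrarily close to $\lambda(p,q)$. By Lemma 10, $\mathcal C(\mathcal N_0,\emptyset)$ is full.

We shall now add cuts that need not be thin. The next lemma shows that doing so costs nothing at later stages.

**Lemma 12.** *Let $\mathcal C$ be full. Let $\mathcal N$ be the union of the orbits of finitely many cuts $B_j$, all selected with respect to the same $\mathcal C,W,\eta$. Then $\mathcal C\cap\mathcal C(\mathcal N,U)$ is full for every window $U$.*

*Proof.* By Lemma 5 we may take $U=\emptyset$. Fix an unattained positive pair $p,q$ and put $\lambda=\lambda(p,q)$. Let $B_j$ be selected for $x_j,y_j$, and let $\mu>0$ be the minimum of $\lambda$ and the numbers $\lambda(x_j,y_j)$. Choose a finite connected subgraph $H$ such that, for all $j$,
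$$\delta B_j\cap W\subseteq E(H),\qquad c[\delta B_j\setminus E(H)]<\mu/4.$$

Take $A\in\mathcal C$ separating $p,q$, with $c(A)$ as close to $\lambda$ as we wish. We may assume $c(A)<\lambda+\mu/2$. By Lemma 5, we may also assume that $\delta A$ misses $W$ and every translate of $E(H)$. It suffices to verify the hypotheses of Lemma 8 for $A$.

For each pair $\{D,D^*\}\subseteq\mathcal N$ crossing $A$, fix $g,j$ with $\{D,D^*\}=\{gB_j,gB_j^*\}$. One side $A^\circ$ of $A$ is disjoint from $gH$. Put $S_D=D\cap A^\circ$ and $S_{D^*}=D^*\cap A^\circ$. Exactly one of these separates $p,q$. Name the sides so that $S_{D^*}$ does, and mark $D$. This gives (U1).

We have $c(S_D,S_{D^*})<\mu/4$ and $c(S_{D^*})\ge\lambda$. Therefore
$$c(S_D)=c(A)+2c(S_D,S_{D^*})-c(S_{D^*})<\mu .$$
So $S_D$ does not separate $gx_j,gy_j$, and the corner $D\setminus S_D\in\mathcal C$ does. Since $D$ is selected for this pair, the function $b=c+\eta t_W$ satisfies $b(D\setminus S_D)\ge b(D)$.

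The coboundaries of $D$ and $D\setminus S_D$ differ only on $\delta S_D$. This set lies in $\delta A\cup(\delta D\setminus gE(H))$, so it misses $W$. Hence
$$0\le b(D\setminus S_D)-b(D)=(1+\eta)\bigl(c(D\setminus S_D)-c(D)\bigr),$$
which is (U2).

For (U3), it suffices to consider a pointwise convergent sequence of distinct marked sets $D_n$. By Lemma 3, its limit is $\emptyset$ or $V$. If it is $V$, dominated convergence on $\delta A$ gives
$$c(S_{D_n^*})=c(S_{D_n},S_{D_n^*})+o(1)\le\mu/4+o(1),$$
contradicting $c(S_{D_n^*})\ge\lambda$. So the limit is $\emptyset$, and $c(S_{D_n})\to0$ by (4). ∎

*Proof of Theorem A.* We build invariant nested sets of bonds $\mathcal N_0\subseteq\mathcal N_1\subseteq\cdots$ in rounds, keeping $\mathcal C_k=\mathcal C(\mathcal N_k,W_k)$ full. Round $k+1$ adds the orbits of finitely many cuts selected in $\mathcal C_k$, for a common choice of $W$ and $\eta$. By Lemmas 7 and 12, any such round preserves nestedness and fullness.

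Let $\mathcal E=\bigcup_k\mathcal N_k$. Cuts added after round $k$ use no edge of $W_k$. So Proposition 11 and Lemma 3 give (a). We now choose the rounds so that (b) holds.

The map $A\mapsto\mathbf 1_{\delta A}$ preserves distances from $\mathcal B$ to the separable space $\ell^1(E,c)$. So there is a countable set $\mathcal D\subseteq\mathcal B$ that is dense for the pseudometric. Enumerate the following tasks, one for each $A\in\mathcal D$ and each integer $m\ge1$.

> **Task $(A,m)$.** Ensure that every pair separated by $A$ with $\lambda\ge1/m$ is separated by a chosen cut of capacity at most $R=c(A)+1/m$.

*Each task takes finitely many rounds.* The points form a compact space, the Stone space of $\mathcal B$. In its square, the pairs separated by a given cut form a clopen set. Consequently each set $\{(p,q):\lambda(p,q)\ge s\}$ is closed.

Fix $\eta=1/(mR)$ and $\varepsilon=\eta/(8m)$ for the duration of the task. Let $\Pi$ be the set of pairs for which the current $\mathcal N_k$ fails the task. This set is compact. By Proposition 11, all its pairs are unattained. If $\Pi\neq\emptyset$, put
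$$s=\sup_\Pi\lambda\le c(A),\qquad \Pi'=\{(p,q)\in\Pi:\lambda(p,q)\ge s-\varepsilon\}.$$

By fullness and compactness, there are finitely many $A_j\in\mathcal C_k$ with $c(A_j)<s+\varepsilon$ such that each pair in $\Pi'$ is separated by one of them. Choose a window $W$ with $t_W(A_j)\le1/(4m)$ for all $j$. If $A_j$ separates $(p,q)\in\Pi'$ and $\lambda=\lambda(p,q)$, then
$$t_W(A_j)\le\lambda/4,\qquad c(A_j)\le\lambda+2\varepsilon\le(1+\eta/4)\lambda .$$
So (2) holds, and Lemma 7 gives a cut selected for $p,q$ of capacity at most $(1+\eta/2)c(A)\le R$.

By compactness, finitely many of these selected cuts separate all pairs in $\Pi'$. Add their orbits as the next round. Afterwards either $\Pi$ is empty, or $\sup_\Pi\lambda$ has dropped by at least $\varepsilon$. Since $\varepsilon$ is fixed, the task ends after finitely many rounds.

*Verification of (b).* Perform all the tasks in order. Let a cut $A_0$ separate a positive pair $p,q$, and put $\lambda=\lambda(p,q)$. If the pair is attained, Proposition 11 gives the required cut.

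Otherwise $c(A_0)>\lambda$. Choose $m$ with $1/m\le\lambda$ and $\lambda+3/m\le c(A_0)$. Take a separating cut $A'$ with $c(A')<\lambda+1/m$, and take $A\in\mathcal D$ with $c(A+A')<1/m$. Then $A$ separates $p,q$ and $c(A)<\lambda+2/m$. Task $(A,m)$ supplies a member of $\mathcal E$ that separates $p,q$ and has capacity less than $c(A_0)$.

This proves (b) under the standing assumptions. The reduction in Section 2 gives Theorem A for all networks. ∎

## 7. Proofs of Corollary B and Theorem C

Now $X$ is again an arbitrary network.

*Proof of Corollary B.* (1) Apply (a) to the edges of a path. This shows that any two vertices are separated by only finitely many members of $\mathcal E_r$.

We use the standard tree construction [4, II.1.5]. A nested set of nontrivial subsets of $V$ that is closed under complementation and has this finiteness property is, canonically, the oriented edge set of a tree. The tree comes with a map from $V$ to its vertices, under which each set is the preimage of the half-tree to which its edge points. Let $T_r$ be this tree for $\mathcal E_r$.

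A point $p$ directs each edge of $T_r$ towards the side containing $p$. No two edges point away from each other, since $p$ cannot lie in two disjoint cuts. So all edges point towards a unique vertex or end, which we call $\nu_rp$. This extends the map on $V$. An edge separates $\nu_rp$ from $\nu_rq$ exactly when its cut separates $p$ from $q$. The assertion now follows from (b).

(2) Suppose a cut $A$ with $c(A)\le r$ lies outside the stated subalgebra. By Stone duality, $A$ separates two points that agree on the subalgebra. They satisfy $\lambda\ge\varepsilon$, and no member of $\mathcal E_r$ separates them. This contradicts (b). ∎

*Proof of Theorem C.* For an infinite cardinal $\kappa$, call two vertices equivalent if no set $A\subseteq V$ with $|\delta A|\le\kappa$ separates them. Call the equivalence classes *$\kappa$-classes*. Form $\mathcal E^+$ by adding to $\mathcal E$ the components $K$ of $X-C$, and their complements, for all infinite $\kappa$ and all $\kappa$-classes $C$. This family is canonical.

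*Each such $K$ has $|\delta K|\le\kappa$.* We use the standard star argument. Suppose $|\delta K|>\kappa$. Take a rooted spanning tree of $X[K]$, and attach each edge of $\delta K$ as an edge to its own new leaf. The union of the paths from the root to the new leaves has more than $\kappa$ vertices. So some $v\in K$ has more than $\kappa$ children in this union, which gives more than $\kappa$ edge-disjoint paths from $v$ to $C$. But $v\notin C$, so some set with at most $\kappa$ boundary edges separates $v$ from one, and hence every, vertex of $C$. This is a contradiction.

*Optimality.* Let $u\ne v$ satisfy $\lambda(u,v)=\infty$, and let $\kappa$ be the least value of $|\delta A|$ over all sets $A$ separating them. Then $\kappa$ is infinite. Let $C$ be the $\kappa$-class of $u$. The component of $X-C$ containing $v$ is the required set.

*Nestedness.* Let $K,C,\kappa$ be as above. A bond $B\in\mathcal E$ has countable coboundary, so $C$ lies on one side of $B$. The other side is connected and misses $C$. It therefore lies in $K$ or misses $K$, so $B$ and $K$ are nested.

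Finally, let $K'$ be a component of $X-C'$, where $C'$ is a $\kappa'$-class and $\kappa\le\kappa'$. If $K$ misses $C'$, or $K'$ misses $C$, then $K$ and $K'$ are nested by connectedness. Otherwise $C'\subseteq K$, because $|\delta K|\le\kappa'$. Every edge leaving $K'$ ends in $C'$, so $\delta(K\cup K')\subseteq\delta K$. Thus $K\cup K'$ has at most $\kappa$ boundary edges and meets $C$, so it contains $C$. Every edge leaving $K$ ends in $C$, so no edge leaves $K\cup K'$. Hence $K\cup K'=V$, and $K,K'$ are nested. ∎

## References

1. G. M. Bergman, *On groups acting on locally finite graphs*, Ann. of Math. 88 (1968).
2. B. H. Bowditch, *Relatively hyperbolic groups*, Internat. J. Algebra Comput. 22 (2012).
3. H. Brezis and E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983).
4. W. Dicks and M. J. Dunwoody, *Groups Acting on Graphs*, Cambridge University Press, 1989.
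5. V. Diekert and A. Weiß, *Context-free groups and their structure trees*, arXiv:1202.3276.
6. M. J. Dunwoody, *Structure trees and networks*, arXiv:1311.3929. See also arXiv:1601.06965.
7. C. Elbracht, J. Kurkofka and M. Teegen, *Edge-connectivity and tree-structure in finite and infinite graphs*, arXiv:2012.07651.
8. R. E. Gomory and T. C. Hu, *Multi-terminal network flows*, J. Soc. Indust. Appl. Math. 9 (1961).
9. A. Joó, *Gomory–Hu trees of infinite graphs with finite total weight*, arXiv:1704.06921.
10. B. Krön, *Cutting up graphs revisited – a short proof of Stallings' structure theorem*, arXiv:1003.1096.
11. P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 1*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984).
12. M. Pichot, *Quasi-periodic tree sets and structure trees*, arXiv:2610.36451.
13. M. Pitz and L. Real, *Tree-cut decompositions for displaying undominated edge-ends*, arXiv:2606.20452.
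14. C. Thomassen and W. Woess, *Vertex-transitive graphs and accessibility*, J. Combin. Theory Ser. B 58 (1993).
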